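\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\So}{\mathrm{S}^1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{On the inhomogeneity of Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a long time, every known closed simply connected manifold of
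positive sectional curvature was a homogeneous space. This changed when
Eschenburg \cite{E1} found positively curved biquotients of $\SU(3)$
and proved that many of them do not have the homotopy type of a
homogeneous space. Others do have such a homotopy type (\cite{Sh}), so
the question must be settled anew for each family of biquotients.

In dimension $13$, Bazaikin \cite{Ba} discovered a second infinite
family. In the notation of \cite{EKS}, its members are the manifolds
$$
\B_q=\diag(z^{q_0},\dots,z^{q_5})\backslash\SU(6)/\Sp(3),
$$
with $q_i$ odd and $\sum q_i=0$. Section 1 recalls when such a quotient
is called a {\it Bazaikin space}, and when it is called {\it positively
curved}. The choice $q^\circ=(-5,1,1,1,1,1)$ gives the homogeneous
Berger space $\SU(5)/\Sp(2)\So$ of \cite{Be}. Our purpose is to give a
short proof of the main theorem of Florit and Ziller \cite{FZ}:

\begin{main}\label{A}
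Let $\B_q$ be a Bazaikin space such that $q$ is not a permutation of
$\pm q^\circ$. Then no homogeneous space is homeomorphic to $\B_q$. If
$\B_q$ is also positively curved, then no homogeneous space is homotopy
equivalent to it.
\end{main}

Most of the difficulty lies in the following statement, which is
established in the course of their proof.

\begin{main}\label{B}
A compact homogeneous space with the homotopy type of a Bazaikin space
is diffeomorphic to the Berger space.
\end{main}

In \cite{FZ} this is done by classification. The exponents of the
simple Lie groups are matched to produce a list of candidates $G/H$,
the possible embeddings and normalizers are examined for each entry,
and the survivors are eliminated by their cohomology ring or by
$\pi_8$. One could instead pass to a circle bundle and quote Kramer's
much longer classification \cite{Kr} of homogeneous spaces with the
cohomology of a product of two spheres.

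The proof below needs no list of candidates. We choose a $5$-sphere and
a $9$-sphere in simple factors of $G$, and a degree argument shows that
their product already sweeps out $G/H$. If they lie in the same factor,
they can be deformed into a subgroup $\SU(5)$, which is therefore
transitive. If they do not, the fact that $\pi_8(\SU(3))=\Z_{12}$ shows
that the second factor is transitive by itself, whatever group it is.
The only isotropy group that has to be identified is thus an
$11$-dimensional subgroup of $\SU(5)$.

To deduce Theorem \ref{A} one needs $H^6(\B_q)$ and the first
Pontryagin class. The latter is obtained in \cite{FZ} by adapting
Singhof's method \cite{Si} to almost free actions and expanding
products over the roots of $\SU(6)$ and $\Sp(3)$. We observe instead
that the complexified tangent bundle of $\B_q$ is stably a sum of $15$
explicit line bundles.

Several ideas are taken from earlier work. That rational homotopy can
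force a subgroup to be transitive goes back to Onishchik \cite{On}; see
also \cite[Lemma 1.4]{KZ} and \cite[Section 4]{Tt}. In \cite{FZ} this
principle serves to reduce $G$ to at most two simple factors. The
vanishing of $\pi_8(\B_q)$, its use as an obstruction, and the plan of
recognizing $q^\circ$ by $H^6$ and $p_1$ are all due to \cite{FZ}. Our
computation of $H^6$ is a shortened form of theirs, which builds on
\cite{Ba} and \cite{E2}. All of these steps are proved here, assuming
only the classical facts collected in Section 1.

\smallskip

Section 1 fixes the notation. Sections 2 and 3 compute the invariants,
and Section~4 contains the proofs of the two theorems.

\section{Preliminaries}

Let $P=\SU(6)/\Sp(3)$, a closed manifold of dimension $14$. Given odd
integers $q=(q_0,\dots,q_5)$ with sum zero, let $z\in\So$ act on $P$ by
$\diag(z^{q_0},\dots,z^{q_5})$. Since $-\Id$ acts trivially, this is an
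action of the circle $C=\So/\{\pm1\}$, on which we use the coordinate
$z^2$. When $C$ acts freely, $\B_q=P/C$ is a {\it Bazaikin space}, and
we have a principal bundle
\begin{equation}\label{circle}
C\to P\to\B_q.
\end{equation}
Permuting the $q_i$ or changing the sign of $q$ does not change the
manifold. As in \cite{FZ}, we call $\B_q$ {\it positively curved} if
after such a change
\begin{equation}\label{pos}
q_i+q_j>0\quad\text{for all } 1\le i<j\le5.
\end{equation}
This is the condition for one of the standard biquotient metrics to
have positive curvature, but the metric plays no role in what follows.
We write $\sigma_k$ for the $k$-th elementary symmetric polynomial. For
numbers $x_i$ with sum zero, Newton's identities read
$2\sigma_2(x)=-\sum x_i^2$ and $3\sigma_3(x)=\sum x_i^3$.

Since $\Sp(3)$ is transitive on $\Sph^{11}=\SU(6)/\SU(5)$ with isotropy
group $\Sp(2)$, we also have $P=\SU(5)/\Sp(2)$. For $q=q^\circ$ the
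circle commutes with the $\SU(5)$ acting on the last five coordinates,
so $\B_{q^\circ}$ is homogeneous. Moreover, as
$\SU(4)/\Sp(2)=\Sph^5$, there is a bundle
\begin{equation}\label{spheres}
\Sph^5\to P\to\SU(5)/\SU(4)=\Sph^9.
\end{equation}

By a homogeneous space we mean the quotient $G/H$ of a Lie group by a
closed subgroup. If it is simply connected, we may take $G$ and $H$
connected. For maximal compact subgroups $H_c\subset G_c$ the inclusion
$G_c/H_c\subset G/H$ is then a homotopy equivalence, and hence an
equality if $G/H$ is compact. So only compact $G$ need be considered.
The orbit space of the commutator subgroup of $G$ is then a simply
connected torus, that is, a point. Passing to the universal cover of
this subgroup, we may assume that {\it $G$ is a product of compact
simply connected simple groups}.

Cohomology has integer coefficients. Besides the usual exact sequences
of a fibration, we use the following classical results.

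\begin{itemize}
\item[$(a)$] For $n$ odd, $\pi_i(\Sph^n)$ is finite unless $i=n$. A map
of closed simply connected manifolds which is an isomorphism on
rational homotopy is an isomorphism on rational homology (\cite{S2}).
\item[$(b)$] The even homotopy groups of a compact Lie group are
finite. The only compact simply connected simple groups with infinite
$\pi_5$ are the $\SU(n)$, $n\ge3$, and $\pi_9(\SU(n))$ is infinite only
for $n\ge5$ (\cite{Bo}, \cite{S2}). The inclusion $\SU(k)\subset\SU(n)$
is an isomorphism on $\pi_{2k-1}$.
\item[$(c)$] $\pi_8(\SU(6))=0$ and $\pi_7(\Sp(3))=\Z$ (\cite{Bt}),
while $\pi_8(\Sph^3)=\Z_2$ and $\pi_8(\SU(3))=\Z_{12}$
(\cite{To}, \cite{MT}).
\item[$(d)$] A homeomorphism of closed smooth manifolds preserves the
rational Pontryagin classes (\cite{No}).
\end{itemize}

\section{Homotopy invariants}

By \eqref{spheres} and $(a)$, the space $P$ is $4$-connected,
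$H^5(P)=\Z$, $H^6(P)=0$, and
\begin{equation}\label{rat}
\pi_i(P)\otimes\Q=\Q\ \text{ for } i=5,9,\qquad
\pi_i(P)\ \text{ is finite otherwise.}
\end{equation}
By $(c)$, the finite group $\pi_8(P)$ injects into $\pi_7(\Sp(3))=\Z$,
and so it is trivial. From \eqref{circle} we now get
$\pi_i(\B_q)=\pi_i(P)$ for $i\ge3$, and
\begin{equation}\label{pi}
\pi_1(\B_q)=0,\qquad\pi_2(\B_q)=\Z,\qquad\pi_8(\B_q)=0.
\end{equation}

Let $\lambda$ be the complex line bundle associated to \eqref{circle},
and put $u=c_1(\lambda)$.

\begin{prop}[\cite{Ba}, \cite{FZ}]\label{coh}
The groups $H^2(\B_q)$ and $H^4(\B_q)$ are infinite cyclic with
generators $u$ and $u^2$, and $H^6(\B_q)=\Z/s\Z$ with
$8s=|\sigma_3(q)|$.
\end{prop}

\begin{proof}
For a compact connected group $L$ acting on $P$, consider the Borel
fibration $P\to P_L\to B_L$. Its base is simply connected and its fiber
is $4$-connected. Hence Serre's exact sequence (\cite{S1}) gives
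$H^i(P_L)=H^i(B_L)$ for $i\le4$, and it ends with
$$
\Z=H^5(P)\to H^6(B_L)\to H^6(P_L)\to H^6(P)=0.
$$
Thus $H^6(P_L)=H^6(B_L)/\langle\tau_L\rangle$, where the transgression
$\tau_L$ of a fixed generator of $H^5(P)$ is natural in $L$.

For $L=C$ we have $P_L\simeq\B_q$ and $H^*(B_C)=\Z[u]$. This gives the
stated groups, with $s\ge0$ defined by $\tau_C=\pm su^3$. For
$L=\SU(6)$ we have $P_L\simeq B_{\Sp(3)}$, whose $H^6$ vanishes. So
$\tau_{\SU(6)}$ is a generator $\pm c_3$ of $H^6(B_{\SU(6)})=\Z$. Both
classes pull back to $\tau_{\So}\in H^*(B_{\So})=\Z[t]$. Since $u$
pulls back to $2t$ and $c_3$ to $\sigma_3(q)t^3$, we obtain
$8s=|\sigma_3(q)|$.
\end{proof}

\section{Diffeomorphism invariants}

The formula of \cite{FZ} for $p_1$ can be read off from a splitting of
the tangent bundle.

\begin{prop}\label{pont}
Let $w_{ij}=(q_i+q_j)/2$ for $0\le i<j\le5$. Then
$$
(T\B_q\oplus\R^2)\otimes\C\cong\bigoplus_{i<j}\lambda^{w_{ij}}.
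$$
In particular, $p_1(\B_q)=\frac12\|q\|^2u^2$.
\end{prop}

\begin{proof}
Let $V=\C^6$ and let $\fp$ be the isotropy representation of $P$, so
that $\mathfrak u(6)=\mathfrak{sp}(3)\oplus\fp\oplus\R$. As
representations of $\Sp(3)$ we have $V\cong V^*$, and
$$
\mathfrak u(6)\otimes\C\cong V\otimes V=S^2V\oplus\Lambda^2V,\qquad
\mathfrak{sp}(3)\otimes\C\cong S^2V.
$$
Hence $(\fp\oplus\R)\otimes\C\cong\Lambda^2V$. This representation
extends to $\SU(6)$, and so there are $\SU(6)$-equivariant isomorphisms
$$
(TP\oplus\R)\otimes\C\cong\SU(6)\times_{\Sp(3)}\Lambda^2V
\cong P\times\Lambda^2V,
$$
the second being $[g,v]\mapsto(g\Sp(3),gv)$. The element $-\Id$ acts
trivially on these bundles, so we may divide by $C$. On the left,
$TP/C=T\B_q\oplus\R$. On the right, $C$ acts on $e_i\wedge e_j$ with
weight $w_{ij}$. This proves the splitting.

Now $\sum w_{ij}=0$ and
$4\sum w_{ij}^2=5\|q\|^2+2\sigma_2(q)=4\|q\|^2$. Therefore
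$p_1=-c_2(T\B_q\otimes\C)=-\sigma_2(w)u^2=\frac12\|q\|^2u^2$.
\end{proof}

\section{Homogeneous spaces}

Transitivity will come from the following degree argument.

\begin{lem}\label{onto}
Let $M$ be a closed manifold homotopy equivalent to $\B_q$, and let
$f\colon\Sph^5\times\Sph^9\to M$ be a map whose restrictions to the two
factors have infinite order in $\pi_5(M)$ and $\pi_9(M)$. Then $f$ is
onto.
\end{lem}

\begin{proof}
Pull \eqref{circle} back by a homotopy equivalence to a circle bundle
$N\to M$. As $\dim M=13$, the total space $N$ is a closed
$14$-manifold, and it is homotopy equivalent to $P$. Since
$H^2(\Sph^5\times\Sph^9)=0$, the map $f$ lifts to
$\tilde f\colon\Sph^5\times\Sph^9\to N$. By \eqref{rat} and $(a)$, the
lift is an isomorphism on rational homotopy, and hence on rational
homology. Its degree is therefore non-zero. So $\tilde f$ is onto, and
the same follows for $f$.
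\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M=G/H$ be homotopy equivalent to $\B_q$, with base point $o=eH$.
Take $G=G_1\times\dots\times G_r$ as in Section 1, with the number $r$
of simple factors as small as possible. We first show that $\SU(5)$
acts transitively on $M$.

Since $\pi_4(H)$ and $\pi_8(H)$ are finite, the map
$\bigoplus_i\pi_k(G_i)\to\pi_k(M)$ has finite cokernel for $k=5,9$. By
\eqref{rat}, after renumbering the factors, there are based maps
$$
\alpha\colon\Sph^5\to G_1,\qquad\beta\colon\Sph^9\to G_j
$$
whose images in $\pi_5(M)$ and $\pi_9(M)$ have infinite order. By $(b)$
we have $G_1=\SU(n)$ with $n\ge3$, and we deform $\alpha$ into
$\SU(3)$. If $j=1$, then $n\ge5$, and we also deform $\beta$ into
$\SU(5)\supset\SU(3)$. Lemma \ref{onto} shows that
$$
f\colon\Sph^5\times\Sph^9\to M,\qquad f(x,y)=\alpha(x)\beta(y)\cdot o,
$$
is onto. For $j=1$ it follows that $\SU(5)$ is transitive, as desired.

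Suppose that $j\ne1$. Then $\SU(3)\times G_j$ is transitive, so the
orbit space $M/G_j$ equals $\SU(3)/K$, where $K$ is the stabilizer of
the orbit of $o$. The projection onto $\SU(3)/K$ factors as
$$
\SU(3)\to M\to M/G_j=\SU(3)/K,
$$
and thus vanishes on $\pi_8$ by \eqref{pi}. Hence $\pi_8(K)$ maps onto
$\pi_8(\SU(3))=\Z_{12}$. If $\dim K<8$, the identity component of $K$
is covered by a product of circles and $3$-spheres, and $\pi_8(K)$ is a
$2$-group by $(c)$, which is impossible. So $K=\SU(3)$. This says that
$G_j$ is transitive on $M$, contrary to the minimality of $r$.

We can therefore write $M=\SU(5)/H$ with a new isotropy group $H$ of
dimension $11$. By \eqref{pi}, it is connected and
$\pi_1(H)=\pi_2(M)=\Z$. Its Lie algebra is thus $\fh=\R\oplus\fk$, with
$\fk$ semisimple of dimension $10$. The compact simple Lie algebras of
dimension at most $10$ are $\mathfrak{su}(2)$, $\mathfrak{su}(3)$ and
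$\mathfrak{sp}(2)$, of dimensions $3$, $8$ and $10$, so
$\fk\cong\mathfrak{sp}(2)$. A generator of the center of $\fh$ is
traceless, hence not scalar, and by Schur's lemma $\C^5$ is reducible
under $\fk$. The only non-trivial irreducible representation of
$\mathfrak{sp}(2)$ of dimension less than $5$ is the standard one on
$\C^4$. Up to conjugacy, $\fk$ is therefore the standard
$\mathfrak{sp}(2)\subset\mathfrak{su}(4)$, whose centralizer in
$\mathfrak{su}(5)$ is spanned by $\diag(-4i,i,i,i,i)$. Hence
$H=\Sp(2)\So$.
\end{proof}

It remains to recognize $q^\circ$ from its invariants.

\begin{proof}[Proof of Theorem \ref{A}]
Since $\B_{q^\circ}$ is homogeneous, it is the Berger space by
Theorem~\ref{B}. The same theorem, with the reduction in Section 1,
shows that if $\B_q$ is homeomorphic (respectively, homotopy
equivalent) to a homogeneous space, then it is homeomorphic
(respectively, homotopy equivalent) to $\B_{q^\circ}$. In both cases
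Proposition \ref{coh} gives $|\sigma_3(q)|=|\sigma_3(q^\circ)|=40$,
that is,
\begin{equation}\label{cubes}
\Big|\sum q_i^3\Big|=120.
\end{equation}

A homeomorphism preserves $u$ up to sign, and hence preserves $u^2$. In
the first case, then, $(d)$ and Proposition \ref{pont} give
$\|q\|^2=\|q^\circ\|^2=30$. By \eqref{cubes} we have
$120\le30\max|q_i|$, so one of the odd integers $q_i$ has $|q_i|\ge5$.
As $\|q\|^2=30$, this entry is $\pm5$ and the other five are $\pm1$.
Since $\sum q_i=0$, the tuple $q$ is a permutation of $\pm q^\circ$.

In the second case assume \eqref{pos}, so that $q_i+q_j\ge2$ for
$1\le i<j\le5$. Apply the identity
$a^3+b^3+c^3=(a+b+c)^3-3(a+b)(a+c)(b+c)$ to the triples
$(q_0,q_1,q_2)$ and $(q_3,q_4,q_5)$. Their sums are opposite, so adding
the results gives
$$
-\tfrac13\sum q_i^3=(q_0+q_1)(q_0+q_2)(q_1+q_2)
+(q_3+q_4)(q_3+q_5)(q_4+q_5),
$$
a factored form of the expression for $8s$ in \cite{FZ}. Here
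$-(q_0+q_1)=(q_2+q_3)+(q_4+q_5)\ge4$, and likewise $-(q_0+q_2)\ge4$.
The right hand side is thus at least $4\cdot4\cdot2+2\cdot2\cdot2=40$,
and \eqref{cubes} forces equality in every factor. The second product
yields $q_3=q_4=q_5=1$, and the first then yields $q_1=q_2=1$. Hence
$q=q^\circ$.
\end{proof}

\begin{rem*}
$a)$ The case $j\ne1$ in the proof of Theorem \ref{B} cannot be
excluded by rational homotopy alone. It occurs for
$\SU(3)\times\SU(5)$ acting on $\mathbb{CP}^2\times\Sph^9$.

$b)$ Proposition \ref{pont} also gives $p_2(\B_q)=\sigma_4(w)u^4$. By
Newton's identities, $8\sigma_4(w)=3\sigma_2(q)^2-\sigma_4(q)$, which
recovers the formula for $p_2$ in \cite{FZ}. Neither this class nor the
linking form computed there is needed for Theorem \ref{A}.
\end{rem*}

\end{document}
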